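\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SD}{{\mathcal D}}
\newcommand{\SF}{{\mathcal F}}
\newcommand{\SN}{{\mathcal N}}
\newcommand{\SQ}{{\mathcal Q}}

\begin{document}

\title{Box-counting measures by cutting boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Rao, Wen and Xu proved that self-affine sponges of generalized
Lalley-Gatzouras type and Bara\'nski carpets carry box-counting measures, and
that such measures are bi-Lipschitz invariants. We give a simpler proof. We cut a
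box repeatedly in the directions in which it is still long. The equations defining
the dimension of a sponge say exactly that a weighted volume is conserved by each
cut, and the theorem follows at once. For a Bara\'nski carpet one more inequality
is needed. We also give short proofs of the results on general metric spaces,
without the doubling hypothesis.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Let $f:X\to Y$ be a bi-Lipschitz bijection between compact metric spaces, and let
$\mu$ and $\nu$ be finite Borel measures on $X$ and $Y$. Put
$f^*\mu=\mu\circ f^{-1}$. If $\mu$ and $\nu$ are Hausdorff measures of the same
dimension, then
\begin{equation}\label{eq:key}
f^*\mu\sim\nu,
\end{equation}
which means that $\zeta^{-1}\nu\le f^*\mu\le\zeta\nu$ for some constant $\zeta$.

Rao, Yang and Zhang \cite{RYZ} discovered that the uniform Bernoulli measures of
totally disconnected Bedford-McMullen carpets also obey \eqref{eq:key}. For
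arbitrary Bedford-McMullen carpets, Banaji and Kolossv\'ary \cite{BK} proved that
the multi-fractal spectra of these measures are Lipschitz invariants. Huang, Rao,
Wen and Xu \cite{HRWX} explained and extended both results by introducing
box-counting measures. Theorems \ref{thm:regular}--\ref{thm:Baranski} and Corollary
\ref{cor:main} below are their results. Our contribution is a simpler proof, above
all of the existence theorems for self-affine sets, Theorems \ref{thm:sponge} and
\ref{thm:Baranski}.

For $A\subset X$, let $\SN_\delta(A)$ be the largest size of a
\emph{$\delta$-packing} of $A$, that is, of a family of disjoint closed balls of
radius $\delta$ centered in $A$. The set function $\SN_\delta$ is monotone and
finitely subadditive. The centers of a $\delta$-packing are at least $\delta$
apart, and if the packing is maximal, then every point of $A$ is within $2\delta$
of a center. The box dimension $\dim_BX$ is the limit of
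$\log\SN_\delta(X)/\log(1/\delta)$ as $\delta\to0$.

\begin{defi}[\cite{HRWX}]
A \emph{compact Vitali-type covering} of $X$ is a sequence $\SF=\{\SF_k\}_{k\ge1}$
of finite coverings of $X$ by compact sets, such that the largest diameter in
$\SF_k$ tends to $0$, and no point lies in more than $\lambda$ members of any
$\SF_k$, for some fixed $\lambda$.

Suppose that $\beta=\dim_BX$ exists. A finite Borel measure $\mu$ is a
\emph{box-counting measure}, and $(X,\mu,\SF)$ is a \emph{box-counting space}, if
there is $M>0$ such that every $R\in\bigcup_k\SF_k$ satisfies
\begin{equation}\label{eq:bcm}
M^{-1}\mu(R)\le\delta^\beta\SN_\delta(R)\le M\mu(R)
\quad\text{for }0<\delta\le\delta_0(R).
\end{equation}
\end{defi}

The finiteness of $\SF_k$ is tacit in \cite{HRWX}. Example \ref{exam:finite} shows
that it cannot be omitted.

\begin{thm}\label{thm:regular}
An Ahlfors regular measure on a compact metric space is a box-counting measure.
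\end{thm}

\begin{thm}\label{thm:unique}
Any two box-counting measures $\mu,\mu'$ on $X$ satisfy $\mu\sim\mu'$.
\end{thm}

\begin{thm}\label{thm:Lip}
A bi-Lipschitz bijection $f:X\to Y$ carries a box-counting space $(X,\mu,\SF)$ to a
box-counting space $(Y,f^*\mu,f(\SF))$.
\end{thm}

\begin{cor}\label{cor:main}
If $\mu$ and $\nu$ are box-counting measures, then \eqref{eq:key} holds. In
particular, their multi-fractal spectra agree, and either both of them are doubling
or neither is.
\end{cor}

In \cite{HRWX}, Theorems \ref{thm:regular} and \ref{thm:Lip} and the corollary are
stated for doubling spaces. We do not need this assumption.

We turn to self-affine sets. Let $U=[0,1]^d$. A \emph{diagonal map} is a map
$g(x)=(g_1(x_1),\dots,g_d(x_d))$ of $\R^d$ whose components are affine with slopes
$g_j'>0$. A \emph{diagonal IFS} is a finite set $\Phi=\{\phi_a\}_{a\in\SD}$ of
distinct diagonal contractions sending $U$ into itself. Its attractor is denoted by
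$\Lambda$. For a word $I=a_1\dots a_n$, put
$\phi_I=\phi_{a_1}\circ\dots\circ\phi_{a_n}$, and let $s_I=\min_j\phi'_{I,j}$ be the
shortest side of $\phi_I(U)$. The set $\Lambda_I=\phi_I(\Lambda)$ is an
\emph{$n$-th cylinder}. We speak of a \emph{cylinder box-counting measure} when
$\SF_k$ consists of the $k$-th cylinders. The \emph{Bernoulli measure} with
probability weight $(p_a)$ is the probability measure on $\Lambda$ satisfying
$\mu=\sum_ap_a\,\mu\circ\phi_a^{-1}$. Constants in $\asymp$, $\lesssim$, $\gtrsim$
depend only on $\Phi$.

For $S\subset\{1,\dots,d\}$, let $\phi_a^S$ be the diagonal map which acts as
$\phi_a$ in the coordinates of $S$ and as the identity in the others. Let
$\Phi^S=\{\phi_a^S;~a\in\SD\}$, each map being counted once. We call $S$
\emph{separated} if the sets $h(U)$, $h\in\Phi^S$, have disjoint interiors.

\begin{defi}
The set $\Lambda$ is a \emph{sponge of generalized Lalley-Gatzouras type} if, after
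a permutation of the coordinates, $\phi'_{a,1}\ge\dots\ge\phi'_{a,d}$ for all $a$,
and each set $\{1,\dots,j\}$ is separated. (The latter is the neat projection
condition of \cite{HRWX}; see also \cite{DS}.) It is a \emph{Bara\'nski carpet} if
$d=2$ and both $\{1\}$ and $\{2\}$ are separated, in which case so is $\{1,2\}$.
\end{defi}

Define $\beta_1,\dots,\beta_d$ one after another by
\begin{equation}\label{eq:flag}
\sum_{h\in\Phi^{\{1,\dots,j\}}}\ \prod_{k=1}^j(h_k')^{\beta_k}=1,
\qquad j=1,\dots,d.
\end{equation}
The $j$-th sum decreases strictly from $\infty$ to $0$ as a function of
$\beta_j\in\R$, so the solution is unique. The last equation says that
$p_a=\prod_k(\phi'_{a,k})^{\beta_k}$ is a probability weight.

\begin{thm}\label{thm:sponge}
Let $\Lambda$ be a sponge of generalized Lalley-Gatzouras type, let $\mu$ be the
Bernoulli measure with the above weight, and let $\beta=\beta_1+\dots+\beta_d$. Then
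$$
\SN_\delta(\Lambda_I)\asymp\mu(\Lambda_I)\,\delta^{-\beta}
\quad\text{for all $I$ and }0<\delta\le s_I.
$$
Hence $\dim_B\Lambda=\beta$, and $\mu$ is a cylinder box-counting measure.
\end{thm}

For a Bara\'nski carpet, \eqref{eq:flag} can be solved in either order of the two
coordinates. Let $\alpha_1,\alpha_2$ and $\mu_A$ be the exponents and the measure
for the order $(1,2)$, and let $\beta_1,\beta_2$ and $\mu_B$ be those for the order
$(2,1)$. Put $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$.

\begin{thm}\label{thm:Baranski}
If $\Lambda$ is a Bara\'nski carpet, then
\begin{equation}\label{eq:Baranski}
\SN_\delta(\Lambda_I)\asymp
\mu_A(\Lambda_I)\,\delta^{-\alpha}+\mu_B(\Lambda_I)\,\delta^{-\beta}
\quad\text{for all $I$ and }0<\delta\le s_I.
\end{equation}
Hence $\dim_B\Lambda=\max\{\alpha,\beta\}$, and $\mu_A$, $\mu_B$ or $\mu_A+\mu_B$ is
a cylinder box-counting measure according as $\alpha>\beta$, $\alpha<\beta$ or
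$\alpha=\beta$.
\end{thm}

The idea is this. Give a box with sides $\ell_1,\dots,\ell_d$ the weight
$\ell_1^{\beta_1}\cdots\ell_d^{\beta_d}$. Then \eqref{eq:flag} says that cutting a
box in its first $j$ directions conserves the total weight. Starting from
$\phi_I(U)$, of weight $\mu(\Lambda_I)$, we cut until all sides are about $\delta$.
Each resulting box has weight about $\delta^\beta$, so there are about
$\mu(\Lambda_I)\delta^{-\beta}$ of them.

\begin{remark}
The planar dimension formulas are due to Lalley and Gatzouras \cite{LG} and
Bara\'nski \cite{Bar}. Kolossv\'ary \cite{K} treated Lalley-Gatzouras sponges in
$\R^d$ by the method of types, which involves an entropy maximization and
determines $\SN_\delta$ up to powers of $\log(1/\delta)$.

The closest proof to ours, and the simplest earlier one we know, is that of
\cite{HRWX}. It is an induction on $d$, starting from the packing estimate for
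self-similar sets. Each step stops the cylinders when their shortest side is about
$\delta$, compares their packing numbers with those of their projections, applies
the inductive hypothesis to an auxiliary measure, and adds up the results.
Bara\'nski carpets require three further lemmas. Our cutting unrolls that induction
into a single identity. No projected attractors, auxiliary measures or results on
self-similar sets are used, and packing numbers are estimated only once. Moreover,
Lemmas \ref{lem:cyl} and \ref{lem:count} supply the facts about overlaps which are
quoted or only asserted in \cite{HRWX}.
\end{remark}

\begin{remark}
The ingredients are classical. The boxes we end with are the approximate squares of
Bedford \cite{Bed} and McMullen \cite{McM}, in the form used in \cite{LG,Bar,K}.
Conservation of weight along a stopping time is the familiar argument for
self-similar sets, going back to Moran \cite{Mor}. Our weight is akin to the
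modified singular value function of Fraser \cite{Fra}. Inequality \eqref{eq:ZA} is
a form of an inequality of Bara\'nski, and has the same proof as
\cite[Lemma 5.2]{HRWX}. Sections \ref{sec:regular} and \ref{sec:property} only
streamline the corresponding arguments of \cite{HRWX}.
\end{remark}

Section \ref{sec:regular} deals with Ahlfors regular measures, and Section
\ref{sec:property} with uniqueness and Lipschitz invariance. The cutting procedure
is described in Section \ref{sec:sponge}, where it yields Theorem \ref{thm:sponge}.
Section \ref{sec:Baranski} applies it to Bara\'nski carpets. The last two sections
can be read independently of the other two.

\section{\textbf{The Ahlfors regular case}}\label{sec:regular}

Let $[K]_\delta$ be the closed $\delta$-neighbourhood of $K$. If $K$ is compact and
$\mu$ is finite, then $\mu([K]_\delta)\to\mu(K)$ as $\delta\to0$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:regular}}]
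By assumption, $C^{-1}t^s\le\mu(B(x,t))\le Ct^s$ for $x\in X$ and $0<t<1$. Let $K$
be compact with $\mu(K)>0$. The balls of a largest $\delta$-packing of $K$ lie in
$[K]_\delta$, and their doubles cover $K$. So for small $\delta$,
$$
(2^sC)^{-1}\mu(K)\le\delta^s\SN_\delta(K)\le C\mu([K]_\delta)\le2C\mu(K).
$$
In particular $\dim_BX=s$, and \eqref{eq:bcm} holds for all balls. Let $\SF_k$
consist of the doubles of the balls in a maximal $4^{-k}$-packing of $X$. If $x$
lies in $p$ of them, then $B(x,3\cdot4^{-k})$ contains $p$ disjoint balls of radius
$4^{-k}$, so $p\le3^sC^2$. Thus $\SF$ is a compact Vitali-type covering.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:unique} and \ref{thm:Lip}}}
\label{sec:property}

\subsection{\textbf{Uniqueness}}

\begin{lemma}\label{lem:extend}
Let $\SF$ be a compact Vitali-type covering of $X$ with multiplicity $\lambda$, let
$\mu$ be a finite Borel measure, and let $\theta$ be a monotone, finitely
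subadditive function on compact sets. If $\theta\le c\mu$ on $\bigcup_k\SF_k$, then
$\theta\le\lambda c\mu$ on all nonempty compact sets.
\end{lemma}

\begin{proof}
Let $\epsilon_k$ be the largest diameter in $\SF_k$. Summing over the members $R$ of
$\SF_k$ that meet $K$, we get
$\theta(K)\le c\sum_R\mu(R)\le\lambda c\mu([K]_{\epsilon_k})$. Let $k\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:unique}}]
Let $\SF,\lambda,M$ and $\SF',\lambda',M'$ be the data for $\mu$ and $\mu'$. The
lemma, applied to $\SF$ and
$\theta(K)=\limsup_{\delta\to0}\delta^\beta\SN_\delta(K)$, gives
$\theta\le\lambda M\mu$. So $\mu'\le M'\theta\le\lambda MM'\mu$ on
$\bigcup_k\SF_k'$. The lemma, applied now to $\SF'$ and $\mu'$, gives
$\mu'\le\lambda\lambda'MM'\mu$ on compact sets, and hence on Borel sets by inner
regularity. The same holds with $\mu$ and $\mu'$ exchanged.
\end{proof}

\subsection{\textbf{Lipschitz invariance}}

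\begin{proof}[\textbf{Proof of Theorem \ref{thm:Lip} and Corollary \ref{cor:main}}]
Let $L$ be a Lipschitz constant for $f$ and $f^{-1}$. Then
\begin{equation}\label{eq:balls}
f(B(x,\delta/L))\subset B(f(x),\delta)\subset f(B(x,L\delta)),
\end{equation}
so $\SN_{L\delta}(A)\le\SN_\delta(f(A))\le\SN_{\delta/L}(A)$ for all $A\subset X$.
Hence $\dim_BY=\beta$, and \eqref{eq:bcm} passes to $f(R)$ and $f^*\mu$ with the
constant $L^\beta M$. Since $f(\SF)$ is again a compact Vitali-type covering, the
theorem follows.

Theorem \ref{thm:unique} now gives \eqref{eq:key}. By \eqref{eq:balls},
$$
\zeta^{-1}\mu(B(x,\delta/L))\le\nu(B(f(x),\delta))\le\zeta\mu(B(x,L\delta)).
$$
So $f$ preserves the doubling property and the local dimensions. As it also
preserves Hausdorff dimension, the multi-fractal spectra agree.
\end{proof}

The next example is not used elsewhere.

\begin{example}\label{exam:finite}
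Theorem \ref{thm:unique} fails if infinite coverings are allowed. Let $C_0$ be the
attractor of $\{x/4,(x+3)/4\}$, let $C_n=-1/n+4^{-n}C_0$ for $n\ge1$, and let
$X=\bigcup_{n\ge0}C_n$. Let $\mu$ give mass $\ell^{1/2}$ to each cylinder of length
$\ell$ of each $C_n$. Treating $n\le\delta^{-1/2}$ and $n>\delta^{-1/2}$ separately,
we get $\SN_\delta(X)\lesssim\delta^{-1/2}$. So $\beta=1/2$, and $\mu$ satisfies
\eqref{eq:bcm} for the infinite coverings by the $k$-th cylinders of all the $C_n$.

Now merge the $k$-th cylinder containing $0$ and all $C_n$ with $n\ge k$ into one
set $R_k$. The points $-1/n$, $n\ge k$, show that
$\SN_\delta(R_k)\asymp\delta^{-1/2}$ for $\delta\le\delta_0(k)$, with constants
independent of $k$. Hence $\mu$ plus a unit mass at $0$ satisfies \eqref{eq:bcm} for
the new coverings, although $\mu(\{0\})=0$.
\end{example}

\section{\textbf{Cutting boxes, and sponges of generalized Lalley-Gatzouras type}}
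\label{sec:sponge}

In this section $\Phi$ is a diagonal IFS for which $\{1,\dots,d\}$ is separated, and
$r$ is the least of the slopes $\phi'_{a,j}$. A \emph{box} is a set $g(U)$ with $g$
a diagonal map. The box determines $g$, and its sides have lengths $g_j'$.

\subsection{\textbf{Cylinders}}

\begin{lemma}\label{lem:cyl}
The cylinders form a compact Vitali-type covering of $\Lambda$. A Bernoulli measure
$\mu$ with positive weight $(p_a)$ satisfies
$\mu(\Lambda_{a_1\dots a_n})=p_{a_1}\cdots p_{a_n}$.
\end{lemma}

\begin{proof}
The boxes $\phi_I(U)$, $I\in\SD^n$, have disjoint interiors, and a box containing
$x$ fills, near $x$, one of the $2^d$ orthants at $x$. So
$m_n(x)=\#\{I\in\SD^n;~x\in\Lambda_I\}$ is at most $2^d$. This gives the first
claim.

The functions $m_n$ increase to a bounded Borel function $m$ on $\R^d$, which is
positive on $\Lambda$ and satisfies $m=\sum_bm\circ\phi_b^{-1}$. Hence
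$m\circ\phi_a\ge m$, with strict inequality on $\phi_a^{-1}(\Lambda_b)$ for
$b\ne a$. But $\sum_ap_a\int m\circ\phi_a\,d\mu=\int m\,d\mu$, so these sets are
$\mu$-null. Therefore $\mu(\phi_b(A))=p_b\,\mu(A)$ for all Borel $A\subset\Lambda$,
and the second claim follows.
\end{proof}

\subsection{\textbf{The cutting procedure}}

Fix a word $I$ and $0<\delta\le s_I$. For a box $Q=g(U)$, let
$S(Q)=\{j;~g_j'\ge\delta\}$ be its set of \emph{long directions}. If
$S(Q)\neq\emptyset$, to \emph{cut} $Q$ means to replace it by its \emph{pieces}
$$
g\circ h(U),\qquad h\in\Phi^{S(Q)}.
$$
Start from $\phi_I(U)$, and cut as long as some box has a long direction. A cut
shrinks the long sides by a definite factor and leaves the others alone. So we
obtain a finite tree of boxes, along whose branches the sets $S(Q)$ decrease. Let
$\SQ$ be the set of leaves. All sides of a leaf have length in $[r\delta,\delta)$.

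Every sequence $a_1a_2\dots$ in $\SD$ selects a branch
$\phi_I(U)=Q_0\supset Q_1\supset\cdots$, where $Q_n$ is the piece of $Q_{n-1}$ given
by $h=\phi_{a_n}^{S(Q_{n-1})}$, and every branch arises in this way. In each
direction, $Q_n$ has the same side as $\phi_{Ia_1\dots a_n}(U)$ until this side has
become shorter than $\delta$, and from then on the side of $Q_n$ stays fixed. Thus
\begin{equation}\label{eq:branch}
Q_n\supset\phi_{Ia_1\dots a_n}(U)
\quad\text{and}\quad
S(Q_n)=\{j;~\phi'_{Ia_1\dots a_n,\,j}\ge\delta\}.
\end{equation}

\begin{lemma}\label{lem:count}
If $S(Q)$ is separated for every box $Q$ that is cut, then
$\SN_\delta(\Lambda_I)\asymp\#\SQ$.
\end{lemma}

\begin{proof}
By \eqref{eq:branch}, the leaf selected by $a_1a_2\dots$ contains the point
$\lim_n\phi_{Ia_1\dots a_n}(0)$ of $\Lambda_I$. So the leaves cover $\Lambda_I$, and
each of them meets $\Lambda_I$. Their interiors are disjoint, because this is true
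of the pieces in every cut.

Take a largest $\delta$-packing of $\Lambda_I$. Its centers are at least $\delta$
apart, so a leaf contains boundedly many of them. Conversely, each leaf has volume
at least $(r\delta)^d$ and lies in the Euclidean ball of radius $(2+\sqrt d)\delta$
about some center, and such a ball has room for only boundedly many leaves.
\end{proof}

Given real exponents $\gamma_1,\dots,\gamma_d$, define the \emph{weight} of a box
and the \emph{factor} of a set $S$ by
$$
V(g(U))=\prod_{j=1}^d(g_j')^{\gamma_j},\qquad Z(S)=\sum_{h\in\Phi^S}V(h(U)).
$$
Slopes multiply under composition, so
\begin{equation}\label{eq:cut}
\sum_{P\text{ a piece of }Q}V(P)=Z(S(Q))\,V(Q).
\end{equation}
Since the sides of a leaf are comparable to $\delta$, we also have
\begin{equation}\label{eq:leaf}
V(Q)\asymp\delta^{\gamma_1+\dots+\gamma_d}\quad\text{for }Q\in\SQ.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sponge}}]
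Take $\gamma_j=\beta_j$. By \eqref{eq:branch} and the ordering of the slopes, every
box that is cut has $S(Q)=\{1,\dots,j\}$ for some $j$. This set is separated, and
its factor is $1$ by \eqref{eq:flag}. So by \eqref{eq:cut}, no cut changes the total
weight. Using Lemma \ref{lem:count}, \eqref{eq:leaf} and Lemma \ref{lem:cyl}, we
obtain
$$
\delta^\beta\SN_\delta(\Lambda_I)\asymp\delta^\beta\,\#\SQ
\asymp\sum_{Q\in\SQ}V(Q)=V(\phi_I(U))=\mu(\Lambda_I).
$$
The empty word gives $\dim_B\Lambda=\beta$.
\end{proof}

\section{\textbf{Bara\'nski carpets}}\label{sec:Baranski}

We use the same cutting, with two weights. For a rectangle of width $u$ and height
$v$, put $V_A=u^{\alpha_1}v^{\alpha_2}$ and $V_B=u^{\beta_2}v^{\beta_1}$. Let $Z_A$
and $Z_B$ be the corresponding factors.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Baranski}}]
All of $\{1\},\{2\},\{1,2\}$ are separated, so $\SN_\delta(\Lambda_I)\asymp\#\SQ$ by
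Lemma \ref{lem:count}. By Lemma \ref{lem:cyl}, the initial box has the weights
$V_A=\mu_A(\Lambda_I)$ and $V_B=\mu_B(\Lambda_I)$. By \eqref{eq:flag},
$$
Z_A(\{1\})=Z_A(\{1,2\})=1,\qquad Z_B(\{2\})=Z_B(\{1,2\})=1.
$$

\emph{Lower bound.} A map of $\Phi$ is determined by its two components, so
\begin{equation}\label{eq:ZA}
1=Z_A(\{1,2\})\le Z_A(\{1\})\,Z_A(\{2\})=Z_A(\{2\}).
\end{equation}
Thus no cut decreases the total weight $V_A$, and \eqref{eq:leaf} gives
$\#\SQ\gtrsim\mu_A(\Lambda_I)\delta^{-\alpha}$. Symmetrically,
$\#\SQ\gtrsim\mu_B(\Lambda_I)\delta^{-\beta}$.

\emph{Upper bound.} The sets $S(Q)$ decrease along a branch, so every branch avoids
$\{2\}$ or avoids $\{1\}$. The leaves of the branches avoiding $\{2\}$ are what
remains if we discard, rather than cut, each box with $S(Q)=\{2\}$. No step of this
process increases the total weight $V_A$. So by \eqref{eq:leaf}, the number of these
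leaves is $\lesssim\mu_A(\Lambda_I)\delta^{-\alpha}$. Symmetrically, the number of
the other leaves is $\lesssim\mu_B(\Lambda_I)\delta^{-\beta}$.

This proves \eqref{eq:Baranski}, and the empty word gives
$\dim_B\Lambda=\max\{\alpha,\beta\}$. If $\alpha=\beta$, then \eqref{eq:Baranski} is
\eqref{eq:bcm} for $\mu_A+\mu_B$. Otherwise the term with the larger exponent
exceeds the other one once $\delta$ is small in terms of $I$, which gives
\eqref{eq:bcm} for the corresponding measure.
\end{proof}

\end{document}
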